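\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sY}{{\mathcal Y}}

\title[Multipliers of K3 automorphisms]{The multiplier of a K3 surface automorphism along a rational curve - Borcherds products and inertia groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
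Let $f$ be an automorphism of positive entropy of a K3 surface, projective or not, preserving two rational curves which meet. We give a closed formula, in terms of the Hodge isometry $f^*$, for the absolute value of the multiplier of $f$ along these curves. In projective families whose transcendental lattice contains a hyperbolic plane, the multiplier of a symplectic $f$ is, up to sign, an explicit Borcherds product. This gives a finite lattice criterion for Dolgachev's question on inertia groups.
\end{abstract}

\maketitle

\section{Introduction}

All surfaces in this paper are complex. The main results are Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}.

For a smooth rational curve $C$ on a K3 surface $S$, the {\it decomposition group} and the {\it inertia group} are
$${\rm Dec}\,(C) := \{f \in {\rm Aut}\,(S) \mid f(C) = C\}\,,\quad {\rm Ine}\,(C) := \{f \in {\rm Dec}\,(C) \mid f|_C = id_C\}\,.$$
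Dolgachev asked for pairs $(S,C)$ such that ${\rm Ine}\,(C)$ has an element of positive entropy. Oguiso \cite{Og17} gave projective and non-projective examples, in which three other invariant curves meet $C$ and so force $f|_C = id_C$. He also proposed to study the action on the normal bundle of $C$. Further examples are due to Oguiso and Yu \cite{OY19}, and inertia groups enter the recent construction of a rational surface with non-finitely generated discrete automorphism group \cite{DOYZ26}.

By the Torelli theorem, $(S,f)$ is determined by the Hodge isometry $f^*$ of $H^2(S,\Z)$, and many automorphisms are known only in this form. To pass from examples to a criterion, one has to answer:

\begin{question}\label{ques1}
Let $f \in {\rm Dec}\,(C)$ have positive entropy. How can one read the M\"obius transformation $f|_C$ from $f^*$?
\end{question}

The usual tool is the holomorphic Lefschetz formula, as in the work of McMullen \cite{Mc02} and Iwasaki--Takada \cite{IT22}, \cite{IT23} on Siegel disks. It relates the multipliers at all the fixed points to each other, so it determines them only when there are very few unknowns, while the Lefschetz number grows exponentially with the entropy. Our aim is a formula for a single multiplier which holds for every value of the entropy and of the Picard number.

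\begin{setup}\label{st1}
$S$ is a K3 surface, not necessarily projective, with holomorphic $2$-form $\omega_S$, and $f \in {\rm Aut}\,(S)$ has entropy $\ell > 0$. $C$ and $C'$ are distinct $f$-invariant smooth rational curves meeting at a point $p$. The {\it multiplier} $\mu \in \C^{\times}$ is the derivative of $f|_C$ at $p$.
\end{setup}

If $f^*\omega_S = \delta\omega_S$, then $f$ acts on the normal line to $C$ at $p$ by $\delta/\mu$. Let $\eta_{\pm}$ be non-zero nef classes with $f^*\eta_{\pm} = e^{\pm\ell}\eta_{\pm}$. For $v \in H^2(S,\Q)$ we put $v^2 := (v,v)$ and
$$\epsilon(v) := \frac{{\rm sgn}\,(v,\eta_-) - {\rm sgn}\,(v,\eta_+)}{2}\,,\qquad c(v) := \frac{(v,C)\,(v,C')\,(v,C-C')}{2}\,.$$
Thus $\epsilon(v)$ records whether, and in which direction, the axis of $f^*$ crosses the wall $v^{\perp}$. We write $v_{\omega}$ for the orthogonal projection of $v$ to the plane $\langle {\rm Re}\,\omega_S, {\rm Im}\,\omega_S\rangle$. For $\tau = \tau_1 + i\tau_2$ in the upper half plane, let $q = e^{2\pi i\tau}$ and $\Delta = q\prod_{k \ge 1}(1-q^k)^{24}$. Let $\sF$ be the standard fundamental domain of ${\rm SL}_2(\Z)$. An integral over $\sF$ always means the limit of the integrals over $\sF \cap \{\tau_2 \le Y\}$ as $Y \to \infty$.

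\begin{theorem}\label{thm1}
Under Set-up \ref{st1},
$$\log|\mu| = -\frac14\int_{\sF} \frac{1}{\Delta(\tau)}\sum_{v \in H^2(S,\Z)/\langle f^*\rangle} \epsilon(v)\,c(v)\,q^{-v^2/2}\,e^{-2\pi\tau_2 v_{\omega}^2}\ \frac{d\tau_1\,d\tau_2}{\tau_2}\,.$$
The series converges absolutely and the limit defining the integral exists.
\end{theorem}

In particular, $p$ is a saddle point exactly when this integral is non-zero.

In the projective case we obtain $\mu$ itself. Assume that $S$ is projective and $\delta = 1$; the latter holds after replacing $f$ by a power. Put $M := {\rm NS}\,(S)$. Assume also that the transcendental lattice splits as $T = U \oplus K$ with $U$ the hyperbolic plane, which is automatic if $\rho(S) \le 9$ (\cite[Corollary 1.13.5]{Ni79}). Then the period of $S$ lies in a tube domain $\D \subset K_{\C}$, and $(S,f,C,C')$ deforms to a family $(S_Z,f_Z,C,C')$ over the complement $\D_f \subset \D$ of a locally finite union of Heegner divisors (see Section \ref{sect6}). We identify $M^{\vee}/M$ with $K^{\vee}/K$ by the unimodularity of $H^2(S,\Z)$. For $\gamma \in M^{\vee}/M$ we define integers $a(\gamma,m)$ and $b(\gamma,k)$ by
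$$a(\gamma,m) := \sum_{v \in \gamma/\langle f^*\rangle,\ v^2 = m} \epsilon(v)c(v)\,,\qquad \frac{1}{\Delta}\sum_{m<0} a(\gamma,m)q^{-m/2} = \sum_k b(\gamma,k)q^k\,.$$
Each $a(\gamma,m)$ is a finite sum.

\begin{theorem}\label{thm2}
Under these assumptions, the multiplier of $f_Z$ is $\mu(Z) = \pm\Psi(Z)$, with a constant sign, where $\Psi$ is the Borcherds product
$$\Psi(Z) = e^{2\pi i(\varrho,Z)}\prod_{\lambda \in K^{\vee},\ \lambda > 0}\bigl(1 - e^{2\pi i(\lambda,Z)}\bigr)^{b(\lambda,\,\lambda^2/2)}\,.$$
\end{theorem}

Here positivity and the Weyl vector $\varrho$ refer to a Weyl chamber as in \cite[Theorem 13.3]{Bo98}. The product converges near the cusp and extends meromorphically to $\D$.

If $C$ meets a second invariant curve, then $f|_C$ is the multiplication by $\mu$. So Theorem \ref{thm2} tells exactly for which periods a power of $f_Z$ answers Dolgachev's question. For the very general period, the condition is a finite count of walls:

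\begin{theorem}\label{thm3}
In Theorem \ref{thm2}, assume that $\rho(S) \le 17$ and that $C$ meets an $f$-invariant irreducible curve $C'' \not= C, C'$. Then the following are equivalent:
\begin{enumerate}
\item For very general $Z$, a positive power of $f_Z$ lies in ${\rm Ine}\,(C)$.
\item $f_Z^2 \in {\rm Ine}\,(C)$ for every $Z \in \D_f$.
\item $a(\gamma,m) = 0$ for all $\gamma \in M^{\vee}/M$ and all $-2 < m < 0$.
\end{enumerate}
If they fail, then $[{\rm Dec}\,(C) : {\rm Ine}\,(C)] = \infty$ for very general $Z$, while for all but finitely many $k$ there is a hypersurface of $\D_f$ on which $f_Z|_C$ has order exactly $k$.
\end{theorem}

We prove Theorem \ref{thm1} in Section \ref{sect5}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sect6}. These results do not settle all of Question \ref{ques1}. Outside the setting of Theorem \ref{thm2}, we do not determine the argument of $\mu$. We also say nothing about a curve which meets no other periodic curve. Coble's question on the general rational sextic is of this kind, and it remains open (see \cite{OY19}, \cite{Pi26}).

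The difficulty in Theorem \ref{thm1} is that a non-projective pair $(S,f)$ has no deformations. We therefore forget $f$ and deform only the surface, a nef class and the curves. The tangent lines of the curves form a line bundle on the resulting moduli space, and $|\mu|$ can be read from its holonomy. In Section \ref{sect3} we attach to this bundle a function which is harmonic along hyperbolic $3$-spaces and whose poles come from flops. In Section \ref{sect4} we identify it with a theta integral, by the maximum principle on compact arithmetic $3$-manifolds.

The passage from line bundles to harmonic functions is the twistor correspondence for abelian hyperbolic monopoles (\cite{At84}, \cite{Le91}). The regularized theta integrals are those of Harvey--Moore \cite{HM96} and Borcherds \cite{Bo98}. Integrals of $1/\Delta$ against quartic theta series, and differential equations for them, occur in string theory (\cite{KOP00}, \cite{LSWY15}). Integrating a theta series along a closed geodesic goes back to Hecke and Kudla--Millson \cite{KM90}. We were also guided by the analogy with special values of modular cocycles (\cite{FHRZ08}, \cite{DGL23}).

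\section{Some basic facts on lattices and K3 surfaces}\label{sect2}

In this section, we fix notation and state the facts on K3 surfaces which we use.

Let $\Lambda$ be the K3 lattice, of signature $(3,19)$. A {\it root} is a vector $v \in \Lambda$ with $v^2 = -2$. A {\it period} is a point $\omega \in \P(\Lambda_{\C})$ with $\omega^2 = 0$ and $(\omega,\overline{\omega}) > 0$. For a positive definite $3$-plane $P \subset \Lambda_{\R}$, we denote by $v_P$ the orthogonal projection of $v$ to $P$, and by $\Phi_P$ the finite root system of roots orthogonal to $P$. We have $\Phi_{P'} \subset \Phi_P$ for all $P'$ near $P$.

\begin{theorem}[{\cite[Chapter VIII]{BHPV04}}]\label{thm21}
Let $\omega$ be a period and let $k \in \Lambda_{\R} \cap \omega^{\perp}$ satisfy $k^2 > 0$. Assume that no root is orthogonal to both $\omega$ and $k$. Then there is a marked K3 surface, unique up to a unique isomorphism, with period $\omega$ and K\"ahler class $k$. Its K\"ahler cone is the Weyl chamber containing $k$.
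\end{theorem}

We regard the Kuranishi family of a marked K3 surface $(X,\phi)$ as a family over an open set of periods. The next statement is the theory of simultaneous resolution.

\begin{theorem}[\cite{Br66}, \cite{BW74}, \cite{BR75}]\label{thm22}
Let $E \subset X$ be an ADE configuration of smooth rational curves, with Weyl group $W(E)$.
\begin{enumerate}
\item In the Kuranishi family, the curves with classes in the span of $E$ can be contracted simultaneously. For $w \in W(E)$, the Kuranishi families of $(X,\phi)$ and $(X,w\phi)$ have isomorphic contractions. On each fiber, the induced isomorphism respects the markings up to $W(E)$.
\item Let $E = E_1 \cup \dots \cup E_m$ be a chain. Near the singular point, the contracted family is $xy = \prod_{j=0}^m(z-a_j)$, where $a_{i-1}-a_i$ is a local equation of the hyperplane $(\omega,E_i) = 0$. The Kuranishi family is there the closure of the graph of the functions $x/\prod_{j<i}(z-a_j)$, $1 \le i \le m$, the $i$-th of which is a coordinate on $E_i$. Changing the marking by $W(E)$ permutes the $a_j$.
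\end{enumerate}
\end{theorem}

Let $f \in {\rm Aut}\,(S)$ have entropy $\ell > 0$. Then $|\delta| = 1$, and $e^{\pm\ell}$ are simple, Galois conjugate eigenvalues of $f^*$ with nef eigenvectors $\eta_{\pm}$ (\cite{Ca01}, \cite{Mc02}). So a rational vector orthogonal to one of $\eta_{\pm}$ is orthogonal to both, and $\epsilon(v) \in \{0,\pm1\}$. We normalize $(\eta_+,\eta_-) = 1/2$ and set
\begin{equation}\label{eq21}
h(t) := e^t\eta_+ + e^{-t}\eta_-\,,\qquad P_t := \langle {\rm Re}\,\omega_S, {\rm Im}\,\omega_S, h(t)\rangle\,.
\end{equation}
Then $h(t)^2 = 1$, $h'(t)^2 = -1$ and $f^*h(t) = h(t+\ell)$.

A periodic curve is orthogonal to $\eta_{\pm}$. Conversely, a root in $\Phi_{P_t}$ is effective up to sign, and its components are orthogonal to both nef classes $\eta_{\pm}$. There are finitely many such curves and $f$ permutes them. Hence $\Phi_{P_t}$ is independent of $t$, and its simple roots are the periodic curves of $f$.

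\section{Harmonic functions arising from a chain of rational curves}\label{sect3}

The main results of this section are Propositions \ref{prop31} and \ref{prop33}. No automorphism appears here or in the next section.

\begin{setup}\label{st31}
$r_1,\dots,r_n \in \Lambda$, $n \ge 2$, are roots forming an $A_n$ chain, and $R$ is their span. Every root in $R_{\Q}$ lies in $R$. We put $N := R^{\perp}$.
\end{setup}

Let $\sG$ be the space of positive definite $3$-planes in $N_{\R}$. It is contractible, and we orient these planes continuously. Let $\sG^0 \subset \sG$ be the dense open set of $P$ such that every root in $\Phi_P$ lies in $R$ or in $N$. Let $\sK$ be the space of pairs $(\omega,h)$, where $\omega$ is a period orthogonal to $R$, $h \in N_{\R} \cap \omega^{\perp}$, $h^2 = 1$, and $({\rm Re}\,\omega, {\rm Im}\,\omega, h)$ is a positively oriented basis of its span $\pi(\omega,h) \in \sG$. The map $(\omega,h) \mapsto \omega$ identifies the sphere $\pi^{-1}(P)$ with the conic $\{\omega^2 = 0\} \subset \P(P_{\C})$. Its antipodal map is $(\omega,h) \mapsto (\overline{\omega},-h)$.

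We also set
$$\sY := \{(P,\kappa) \mid P \in \sG,\ \kappa \in N_{\R} \cap P^{\perp},\ \kappa^2 = -1\}\,.$$
For a subspace $V \subset N_{\R}$ of signature $(3,1)$, each component $H$ of $\{\kappa \in V \mid \kappa^2 = -1\}$ is a hyperbolic $3$-space, embedded in $\sY$ by $\kappa \mapsto (V \cap \kappa^{\perp},\kappa)$. These spaces foliate $\sY$. We call them the {\it leaves}.

A {\it twistor bundle} over an open set $B \subset \sG$ is a complex line bundle on $\pi^{-1}(B)$, of degree $0$ on the fibers of $\pi$, with distinguished local frames whose transition functions are locally holomorphic functions of $\omega$ alone. Such a bundle is holomorphically trivial on each conic. So there is a canonical isomorphism $\Pi$ from its fiber at $(\omega,h)$ to its fiber at $(\overline{\omega},-h)$, depending smoothly on $(\omega,h)$.

Let $(P,\kappa) \in \sY$ and $(\omega,h) \in \pi^{-1}(P)$. In distinguished frames, $\Pi$ at the point $(\omega,\, h\cosh s + \kappa\sinh s)$ is a number $\Pi(s)$. We put
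\begin{equation}\label{eq31}
F(P,\kappa) := \frac{d}{ds}\Big|_{s=0}\log|\Pi(s)|\,.
\end{equation}
As $\omega$ is kept fixed, this does not depend on the frames. It is smooth, and it is the restriction of a linear function of $\kappa$.

\begin{proposition}\label{prop31}
$F(P,\kappa)$ does not depend on the choice of $(\omega,h) \in \pi^{-1}(P)$, and $F$ is harmonic along the leaves.
\end{proposition}

\begin{proof}
Fix a leaf $H \subset V$. The pairs $(\omega,h)$ over $H$ are the unit tangent vectors $h$ of $H$, and the motion in (\ref{eq31}) is the geodesic flow. Thus the periods in $\P(V_{\C})$ are the oriented geodesics of $H$. Identify $V$ with the Hermitian $2 \times 2$ matrices, so that the isotropic vectors of $V_{\C}$ are the matrices of rank one. This shows that, for a suitable identification $\partial H = \P^1$, holomorphic coordinates on the space of geodesics are $(\alpha,\overline{\beta})$, where $\alpha$ and $\beta$ are the backward and forward end points. In the upper half space model, the conic of the point $(\zeta,y) \in \C \times \R_{>0}$ is
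$$\overline{\beta} = w(\alpha) := \overline{\zeta} - \frac{y^2}{\alpha-\zeta}\,.$$

A geodesic meets a small ball of $H$ in an interval. So over this ball, our bundle is pulled back from a holomorphic line bundle on an open set of geodesics. Take a point of the ball and a direction at it, which we may assume to point vertically upwards. Cut the conic of this point into two discs along a circle in the $\alpha$-plane around $\zeta$, and trivialize the bundle near each disc. As the degree is $0$, the transition function is $e^{\psi(\alpha,\overline{\beta})}$ with $\psi$ holomorphic near the circle.

The vertical geodesic is the point $\alpha = \zeta$ of the conic, and its antipode is $\alpha = \infty$. Splitting $\psi$ by Cauchy's formula, we get, for a suitable order of the two frames,
$$\log\Pi = \frac{1}{2\pi i}\oint \psi(\alpha,w(\alpha))\,\frac{d\alpha}{\alpha-\zeta}\,.$$
The geodesic flow is $y\partial_y$, and $y\partial_y w = -2(\alpha-\zeta)\,dw/d\alpha$. Since $\oint d\psi = 0$,
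\begin{equation}\label{eq32}
F = {\rm Re}\,\frac{1}{\pi i}\oint \frac{\partial\psi}{\partial\alpha}(\alpha,w(\alpha))\,d\alpha\,.
\end{equation}
The form $(\partial\psi/\partial\alpha)\,d\alpha$ is unchanged by a M\"obius change of coordinates. So (\ref{eq32}) holds for all directions close to the given one, and its right hand side does not involve the direction. Hence $F$ is locally constant, thus constant, on the sphere.

For fixed $\alpha$, the function $w$ of $(\zeta,y)$ is killed by the Laplacian $y^2(4\partial_{\zeta}\partial_{\overline{\zeta}} + \partial_y^2) - y\partial_y$ and satisfies $4w_{\zeta}w_{\overline{\zeta}} + w_y^2 = 0$. So every holomorphic function of $w$ is harmonic, and so is (\ref{eq32}).
\end{proof}

We now construct a twistor bundle over $\sG^0$. For a chain $C_1,\dots,C_n$ of smooth rational curves on a K3 surface $X$, put $p_i := C_i \cap C_{i+1}$ and
\begin{equation}\label{eq33}
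\sL(X) := T^*_{p_1}C_1 \otimes (T^*_{p_{n-1}}C_n)^{-1}\,.
\end{equation}
A {\it model} of $(\omega,h) \in \pi^{-1}(\sG^0)$ is a marked K3 surface with period $\omega$ on which $h$ is nef and each $r_i$ is the class of an irreducible curve $C_i$.

Let $P = \pi(\omega,h)$. The roots of $R$ form an irreducible component of $\Phi_P$. So a model exists by Theorem \ref{thm21}, applied to a general $k$ near $h$ with all $(k,r_i) > 0$. The K\"ahler cones of two models differ by a unique element of the Weyl group of $\Phi_P \cap N$. This element is induced by a unique isomorphism, which preserves each $C_i$. Hence (\ref{eq33}) defines a line $\sL_{(\omega,h)}$ independent of the model.

Let $\Gamma$ be the group of isometries of $\Lambda$ which fix each $r_i$ and preserve the orientation of positive $3$-planes. It acts on $\sL$ by change of marking.

\begin{proposition}\label{prop32}
$\sL$ is a $\Gamma$-equivariant twistor bundle over $\sG^0$. There is an isomorphism $\sL_{(\overline{\omega},-h)} \simeq (\overline{\sL_{(\omega,h)}})^{-1}$, compatible with $\Gamma$ and with the distinguished frames.
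\end{proposition}

\begin{proof}
Take a model of $(\omega_0,h_0) \in \pi^{-1}(P_0)$. Let $X_{\omega}$ be its Kuranishi family, restricted to the periods orthogonal to $R$. The curves $C_i$ deform in this family. For $(\omega,h)$ near $(\omega_0,h_0)$, the surface $X_{\omega}$ has a K\"ahler class near $h$, and only roots of $\Phi_{P_0} \cap N$ can separate this class from $h$. So $X_{\omega}$ becomes a model of $(\omega,h)$ after changing the marking by the Weyl group of $\Phi_{P_0} \cap N$.

We declare the holomorphic frames of $\sL(X_{\omega})$ to be distinguished. Apply Theorem \ref{thm22} (1) to the curves spanning $\Phi_{P_0} \cap N$, which are disjoint from the chain. It shows that such a change of marking does not change the family near the chain. Hence our chart is holomorphically compatible with the chart centered at any of its points.

If $(X,\phi)$ is a model of $(\omega,h)$, the conjugate surface $\overline{X}$ has period $\overline{\omega}$, nef class $-h$ and curves of classes $-r_i$. The longest element $w_0$ of $W(R)$ sends $-r_i$ to $r_{n+1-i}$. So $(\overline{X},w_0\phi)$ is a model of $(\overline{\omega},-h)$ in which the chain is reversed. Reversing the chain inverts (\ref{eq33}), and this gives the stated isomorphism. Topologically $\overline{\sL}^{-1} \simeq \sL$, while the antipodal map reverses the orientation of the sphere. Hence the degree of $\sL$ is $0$.
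\end{proof}

From now on, $F$ denotes the function (\ref{eq31}) of $\sL$. It is $\Gamma$-invariant. The next proposition describes it when the chain acquires one more curve.

\begin{proposition}\label{prop33}
Let $r_0,r_1,\dots,r_n$ be an $A_{n+1}$ chain with span $R'$, and let $P_0 \in \sG$ be such that $\Phi_{P_0}$ is the root system of this chain. Then
$$\widetilde{F}(P,\kappa) := F(P,\kappa) + \frac{2\,(r_0,\kappa)}{|(r_0)_P|}$$
extends smoothly over a neighborhood of $P_0$. If $\kappa \perp R'$, then $\widetilde{F}(P_0,\kappa) = F'(P_0,\kappa)$, where $F'$ is the function of the chain $r_0,\dots,r_n$.
\end{proposition}

\begin{proof}
Put $r_{n+1} := -(r_0+\dots+r_n)$. For $(\omega,h)$ over a small neighborhood $B$ of $P_0$, let $X^+$ (resp. $X^-$) be the marked K3 surface of period $\omega$ with a K\"ahler class near $h$ which is positive on $r_0,\dots,r_n$ (resp. on $r_1,\dots,r_{n+1}$). If $(r_0,\omega) \not= 0$, both are models of $(\omega,h)$. If $(r_0,\omega) = 0$, then $X^{\pm}$ is a model when $\pm(r_0,h) > 0$.

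By Theorem \ref{thm22}, the families $X^{\pm}$ are locally two resolutions of one family
$$xy = z^{n+1}(z-a)\,,$$
where $a$ is a local equation of $(r_0,\omega) = 0$. They correspond to the orderings $(a,0,\dots,0)$ and $(0,\dots,0,a)$. As $n \ge 2$, the tangent cone at the origin is $xy = 0$ for every $a$. So the cotangent lines $\C\,dx$ and $\C\,dy$ are intrinsic. The lines $\C\,dx \otimes (\C\,dy)^{-1}$ form a bundle $\widetilde{\sL}$ on all of $\pi^{-1}(B)$, with distinguished frames $e = dx/dy$.

For every $a$, the functions $x/z$ and $y/z$ are coordinates on the two end curves of the full exceptional chain over the origin. So $\widetilde{\sL}$ is the line (\ref{eq33}) of this full chain. It is $\sL$ where $a \not= 0$, and over the planes orthogonal to $R'$ it is the twistor bundle of $r_0,\dots,r_n$.

On $X^+$, the curves $C_1$ and $C_n$ have coordinates $x/(z(z-a))$ and $y/z$. On $X^-$, they have coordinates $x/z$ and $y/(z(z-a))$. As $z = 0$ on these curves, near a point with $a = 0$ a frame of $\sL$ is
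$$a^{-1}e \quad \text{if } (r_0,h) > 0\,,\qquad a\,e \quad \text{if } (r_0,h) < 0\,.$$
Let $u := (r_0)_P \not= 0$. On the conic of $P$, the function $a$ has simple zeros at the two points $h = \pm u/|u|$. Hence $\widetilde{\sL}$ has degree $0$ and is a twistor bundle over $B$. Moreover, on this conic, a trivializing section of $\sL$ is one of $\widetilde{\sL}$ multiplied by a rational function $\chi$ with a simple pole at $u/|u|$ and a simple zero at $-u/|u|$.

If $\theta$ is the angle between $h$ and $u$, then $|\chi|$ is proportional to $\cot(\theta/2)$. So the maps $\Pi$ and $\widetilde{\Pi}$ of the two bundles satisfy
$$\log\frac{|\Pi|}{|\widetilde{\Pi}|} = \log\frac{|\chi(-h)|}{|\chi(h)|} = \log\frac{|u|-(r_0,h)}{|u|+(r_0,h)}\,.$$
Under the motion in (\ref{eq31}), $|u|^2-(r_0,h)^2$ is constant. So the derivative of the right hand side is $-2(r_0,\kappa)/|u|$. Thus $\widetilde{F}$ is the function (\ref{eq31}) of $\widetilde{\sL}$, and both assertions follow.
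\end{proof}

\section{Comparison with a theta integral}\label{sect4}

In this section, we compute $F$ (Proposition \ref{prop42}). We keep Set-up \ref{st31} and put $c(v) := (v,r_1)(v,r_2)(v,r_1-r_2)/2$ and
\begin{equation}\label{eq41}
I(P,\kappa) := \int_{\sF}\frac{1}{\Delta}\sum_{v \in \Lambda} c(v)\,(v,\kappa)\,q^{-v^2/2}e^{-2\pi\tau_2v_P^2}\ \frac{d\tau_1\,d\tau_2}{\sqrt{\tau_2}}\,.
\end{equation}

\begin{proposition}\label{prop41}
Over $\sG^0$, the function $I$ is smooth, $\Gamma$-invariant and harmonic along the leaves. In the situation of Proposition \ref{prop33},
$$\widetilde{I}(P,\kappa) := I(P,\kappa) - \frac{\sqrt2\,(r_0,\kappa)}{|(r_0)_P|}$$
extends smoothly over a neighborhood of $P_0$. If $\kappa \perp R'$, then $\widetilde{I}(P_0,\kappa) = I'(P_0,\kappa)$, where $I'$ is the integral of the chain $r_0,\dots,r_n$.
\end{proposition}

\begin{proof}
The invariance is clear, and the compact part $\tau_2 \le 1$ of $\sF$ contributes a smooth function on all of $\sY$. Write $1/\Delta = \sum_{k \ge -1}d(k)q^k$. After integration in $\tau_1$, the part $\tau_2 \ge 1$ contributes
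$$\sum_{v^2 \ge -2} d(v^2/2)\,c(v)\,(v,\kappa)\int_1^{\infty}e^{-2\pi\tau_2v_P^2}\,\frac{d\tau_2}{\sqrt{\tau_2}}\,.$$
We have $d(k) = e^{O(\sqrt{k})}$ and $v^2 \le v_P^2$, and the number of $v$ with $v^2 \ge -2$ and $|v_P| \le A$ grows polynomially in $A$. So near any $P_0$, this series converges with all derivatives once the roots in $\Phi_{P_0}$ are removed. The terms with $v \in R$ or $v \in N$ vanish identically. This proves smoothness over $\sG^0$.

In the situation of Proposition \ref{prop33}, the only roots of $R' \setminus R$ with $c \not= 0$ are $\pm(r_0+r_1)$, for which $c = \pm1$. Their contribution is
$$2(r_0,\kappa)\left(\frac{1}{\sqrt2\,|(r_0)_P|} - \int_0^1e^{-2\pi\tau_2(r_0)_P^2}\,\frac{d\tau_2}{\sqrt{\tau_2}}\right).$$
So $\widetilde{I}$ is smooth, and for $\kappa \perp R'$ its value at $P_0$ is the integral (\ref{eq41}) itself. Some element of $W(R')$ sends $(r_0,r_1)$ to $(r_1,r_2)$, and it fixes $P_0$ and $\kappa$. Hence this value is $I'(P_0,\kappa)$.

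It remains to prove harmonicity. Let $D$ be the Laplacian of a leaf $H \subset V$. Put $s := (v,\kappa)$ and $E := e^{-2\pi\tau_2v_P^2}$. On $H$ we have $Ds = 3s$ and $|\nabla s|^2 = v_P^2 = v_V^2+s^2$, where the projection $v_V$ of $v$ to $V$ is constant. Therefore
\begin{align*}
\tau_2^{-1/2}D(sE) &= \tau_2^{-1/2}\bigl(3s - 12\pi\tau_2s^3 - 12\pi\tau_2v_P^2s + 16\pi^2\tau_2^2v_P^2s^3\bigr)E\\
&= -8\pi\,\frac{\partial}{\partial\tau_2}\Bigl(\tau_2^{3/2}\Bigl(s^3-\frac{3s}{4\pi\tau_2}\Bigr)E\Bigr).
\end{align*}
So $D$ applied to the integrand of (\ref{eq41}) is a constant multiple of $d(\Xi\,d\tau)$, where
$$\Xi(\tau) := \frac{\tau_2^{3/2}}{\Delta}\sum_{v \in \Lambda}c(v)\Bigl(s^3-\frac{3s}{4\pi\tau_2}\Bigr)q^{-v^2/2}E\,.$$

In this sum we may replace $c$ by its average under the Weyl group of $\langle r_1,r_2\rangle$. This average is a harmonic polynomial, since its Laplacian is an invariant linear form. By \cite[Theorem 4.1]{Bo98}, if $Q$ is a homogeneous polynomial of degree $k$ on $P^{\perp} \subset \Lambda_{\R}$ and $D_0$ is the Euclidean Laplacian there, then
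$$\tau_2^{3/2}\sum_{v \in \Lambda}(e^{-D_0/8\pi\tau_2}Q)(v)\,q^{-v^2/2}E$$
transforms with weight $8+k$ under ${\rm SL}_2(\Z)$. Taking $Q = cs^3$, we see that $\Xi$ has weight $2$, so $\Xi\,d\tau$ is invariant. By Stokes' theorem, $DI$ is a constant multiple of $\lim_{Y \to \infty}\int_{-1/2}^{1/2}\Xi(\tau_1+iY)\,d\tau_1$. Over $\sG^0$ this limit is $0$, by the estimates above.
\end{proof}

\begin{proposition}\label{prop42}
$F = -\sqrt2\,I$ over $\sG^0$.
\end{proposition}

\begin{proof}
Suppose that the equality holds for chains of length $n$, and let $r_0,\dots,r_n$ be a chain as in Set-up \ref{st31}. By Propositions \ref{prop33} and \ref{prop41},
$$F' = \widetilde{F} = -\sqrt2\,\widetilde{I} = -\sqrt2\,I'$$
at the planes $P_0 \perp R'$ which are orthogonal to no further root. These planes are dense, so $F' = -\sqrt2\,I'$ by continuity. Thus we may assume that $n = 2$. Then $N$ has signature $(3,17)$. Put $G := F+\sqrt2\,I$.

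First, we show that $G$ extends smoothly to $\sY$. Let $\Sigma \subset \sG$ be the closed set of $P$ such that $\Phi_P$ has rank at least $4$. If $P \notin \sG^0 \cup \Sigma$, then $\Phi_P$ is irreducible of rank $3$, so it is the root system of a chain $r_0,r_1,r_2$. There the poles of $F$ and $\sqrt2\,I$ cancel. Hence $G$ is smooth over $\sG \setminus \Sigma$, and by continuity it is harmonic along the leaves there.

Let $P_0 \in \Sigma$, and choose $\kappa_0$ orthogonal to no root of $\Phi_{P_0} \setminus R$. The projection of such a root to $P_0 \oplus \R\kappa_0$ is a non-zero multiple of $\kappa_0$. So in the leaf through $(P_0,\kappa_0)$, a sphere of small radius around this point lies over $\sG^0$. The mean $G_1$ of $G$ over the leafwise spheres of this radius is therefore smooth near $(P_0,\kappa_0)$.

If a leaf $H \subset V$ has a point over $\Sigma$, then two roots with independent projections to $N_{\R}$ have dependent projections to $V$. This confines $V$ to a countable union of proper algebraic subsets. On all the other leaves, $G = G_1$ by the mean value property. Hence $G_1$ is a smooth extension of $G$ near $(P_0,\kappa_0)$. As $G$ is linear in $\kappa$, it extends smoothly over a neighborhood of $P_0$.

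Next, we show that $G$ is constant on each leaf. Let $V$ be defined and anisotropic over $\Q$. A subgroup of finite index of ${\rm O}(V \cap \Lambda)$, extended by the identity on $V^{\perp}$, lies in $\Gamma$ and acts cocompactly on the leaf $H \subset V$. By the maximum principle, $G$ is constant on $H$.

Such $V$ are dense among the subspaces of signature $(3,1)$. Indeed, $N \otimes \Q_5$ has Witt index at least $8$, so it contains the anisotropic quaternary space over $\Q_5$. Anisotropy is an open condition, and weak approximation for the Grassmannian at $5$ and $\infty$ gives the density. So the derivative of $G$ along the leaves vanishes everywhere.

Finally, $\sY$ is homogeneous under ${\rm SO}_0(3,17)$, and $G$ is invariant on one side under a lattice and on the other side under the non-compact subgroup ${\rm SO}_0(3,1)$. By Moore's ergodicity theorem \cite{Mo66}, $G$ is constant. It is odd in $\kappa$, so $G = 0$.
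\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sect5}

In this section, we work under Set-up \ref{st1} and identify $H^2(S,\Z)$ with $\Lambda$. We use the notation (\ref{eq21}). Let $I$ be given by (\ref{eq41}) with the cubic $c$ of the pair $(C,C')$, and set
$$J := \int_0^{\ell}I(P_t,h'(t))\,dt\,.$$
The roots in $\Phi_{P_t}$ are orthogonal to $h'(t)$, so (\ref{eq41}) converges here, uniformly in $t$. Theorem \ref{thm1} follows from the next two propositions.

\begin{proposition}\label{prop51}
The integral in Theorem \ref{thm1} converges and equals $-\sqrt2\,J$.
\end{proposition}

\begin{proof}
We have $v_{P_t}^2 = v_{\omega}^2+(v,h(t))^2$. The numbers $c(v)$, $v^2$ and $v_{\omega}^2$ are invariant under $f^*$, and $(f^*v,h(t)) = (v,h(t-\ell))$. Vectors orthogonal to $\eta_{\pm}$ contribute nothing, and $\langle f^*\rangle$ acts freely on the other vectors.

For fixed $\tau$, the series in (\ref{eq41}) converges absolutely and uniformly for $0 \le t \le \ell$. So we may collect the terms of each orbit into one integral over $\R$, and the resulting series converges absolutely. By the substitution $s = (v,h(t))$,
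\begin{equation}\label{eq51}
\int_{-\infty}^{\infty}(v,h'(t))\,e^{-2\pi\tau_2(v,h(t))^2}dt = -\frac{\epsilon(v)}{\sqrt{2\tau_2}}\,.
\end{equation}
Integrating over $\sF \cap \{\tau_2 \le Y\}$ and letting $Y \to \infty$, we get the result.
\end{proof}

\begin{proposition}\label{prop52}
$4\log|\mu| = \sqrt2\,J$.
\end{proposition}

\begin{proof}
Let $E$ be the connected component of the union of the periodic curves which contains $C \cup C'$. We use two elementary facts. At a fixed point, the product of the two eigenvalues of $f$ is $\delta$. An automorphism of $\P^1$ has reciprocal derivatives at two distinct fixed points.

Assume first that $E$ is of type D or E. A power of $f$ preserves every component of $E$, so it is the identity on the component which meets three others. By the two facts, its eigenvalues at all the nodes of $E$ are powers of $\delta$. Hence $|\mu| = 1$. On the other hand, $W(E)$ fixes $P_t$ and $h'(t)$, and it has no non-zero invariant cubic form. Averaging $c$ over $W(E)$ gives $J = 0$.

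Assume next that $E$ is a chain $C_1,\dots,C_n$, numbered so that $(C,C') = (C_i,C_{i+1})$. Then $f$ preserves each $C_j$. The derivatives $\mu_j$ of $f|_{C_j}$ at $p_j$ satisfy $\mu_{j+1} = \mu_j/\delta$, so they have the same absolute value. The pair $(C_i,C_{i+1})$ is conjugate to $(C_1,C_2)$ under $W(E)$, so $J$ does not depend on $i$ either. Thus we may assume that $i = 1$.

The classes $r_j = [C_j]$ satisfy Set-up \ref{st31}, $P_t \in \sG^0$ and $g := f^* \in \Gamma$. We choose the orientation so that $(\omega_S,h(t)) \in \sK$. The surface $S$ is a model of $(\omega_S,h(t))$ for every $t$. So a non-zero vector $e \in \sL(S)$ gives a distinguished frame along this whole path, and $e' := \overline{e}^{\,-1}$ gives one along the antipodal path. Write $\Pi e = \Pi(t)e'$ at time $t$.

The element $g$ sends the marked surface $(S,id)$ to $(S,g)$, and $f$ is the isomorphism of marked surfaces from the former to the latter. Hence
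$$g\cdot e = f^*e = \nu e\,,\qquad \nu := \mu_1\mu_{n-1}/\delta\,,\qquad |\nu| = |\mu|^2\,.$$
By Proposition \ref{prop32}, $g\cdot e' = \overline{\nu}^{\,-1}e'$. As $\Pi$ commutes with $g$, we get $\nu\,\Pi(\ell) = \overline{\nu}^{\,-1}\Pi(0)$. Now (\ref{eq31}) and Proposition \ref{prop42} give
$$-4\log|\mu| = \log\frac{|\Pi(\ell)|}{|\Pi(0)|} = \int_0^{\ell}F(P_t,h'(t))\,dt = -\sqrt2\,J\,.$$
This proves the proposition, and with it Theorem \ref{thm1}.
\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{sect6}

In this section, $S$ is projective, $\delta = 1$ and $T = U \oplus K$. Then $f^*$ is the identity on $T$ and on $M^{\vee}/M$, and $h(t) \in M_{\R}$. The lattice $T$ has signature $(2,20-\rho)$, where $\rho = \rho(S)$.

Let $u,u'$ be an isotropic basis of $U$ with $(u,u') = 1$, and put $\omega(Z) := Z+u'-(Z^2/2)u$. Let $\D$ be the component of $\{Z \in K_{\C} \mid ({\rm Im}\,Z)^2 > 0\}$ containing the period of $S$. We define $\D_f$ as the set of $Z \in \D$ such that no root outside $M$ is orthogonal to both $\omega(Z)$ and some $h(t)$. The component $\lambda \in T^{\vee}$ of such a root would satisfy $-2 \le \lambda^2 < 0$. So $\D \setminus \D_f$ is a locally finite union of divisors $\lambda^{\perp}$, and $\D_f$ is connected.

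For $Z \in \D_f$, Theorem \ref{thm21} gives a unique marked K3 surface $S_Z$ of period $\omega(Z)$ on which all $h(t)$ are nef and the classes of the periodic curves of $f$ are effective. The isometry $f^*$ preserves these conditions, so it is induced by an automorphism $f_Z$. Locally the $S_Z$ form a subfamily of a Kuranishi family. Hence $f_Z$ and $\mu(Z)$ depend holomorphically on $Z$.

\begin{proposition}\label{prop61}
The series $\varphi_{\gamma} := \sum_kb(\gamma,k)q^k$ are the components of a weakly holomorphic modular form $\varphi$ of weight $\rho/2-9$ for the Weil representation of $T$. Its coefficients are integers, and $b(0,0) = 0$.
\end{proposition}

\begin{proof}
Let $v \in M^{\vee}$ with $\epsilon(v) \not= 0$. After applying a power of $f^*$, it is orthogonal to some $h(t)$ with $0 \le t \le \ell$. So $v^2 < 0$, and there are finitely many orbits of each norm. As $c$ takes integer values on $M^{\vee}$, the coefficients are integers. A root of $M$ is effective up to sign, so it has $\epsilon = 0$. Hence $b(0,0) = a(0,-2) = 0$.

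By (\ref{eq51}),
$$\Delta\,\varphi_{\gamma} = -\sqrt2\int_0^{\ell}\sqrt{\tau_2}\sum_{v \in \gamma}c(v)\,(v,h'(t))\,q^{-v^2/2}e^{-2\pi\tau_2(v,h(t))^2}\,dt\,.$$
The Weyl group of $\langle C,C'\rangle$ preserves $\gamma$, so we may replace $c$ by its harmonic average. The integrand is then a Siegel theta function of $M$ with a harmonic polynomial of degree $4$ on $h(t)^{\perp}$. By \cite[Theorem 4.1]{Bo98}, it transforms with weight $\rho/2+3$ under the Weil representation of $M(-1)$, which is that of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{prop61}, \cite[Theorem 13.3]{Bo98} applies to $\varphi$. As $b(0,0) = 0$ and the cusp $u$ has level one, it states that $\Psi$ is a meromorphic automorphic form of weight $0$, that its order along $\lambda^{\perp}$ is $\sum_{j \ge 1}b(j\lambda,j^2\lambda^2/2)$ for primitive $\lambda \in T^{\vee}$ with $\lambda^2 < 0$, and that
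$$\log|\Psi(Z)| = -\frac14\int_{\sF}\sum_{\lambda \in T^{\vee}}\varphi_{\lambda}(\tau)\,q^{-\lambda^2/2}e^{-2\pi\tau_2\lambda_{\omega(Z)}^2}\,\frac{d\tau_1\,d\tau_2}{\tau_2}\,.$$
The lattice $\Lambda$ consists of the pairs in $M^{\vee} \oplus T^{\vee}$ with matching classes. So the right hand side is the expression in Theorem \ref{thm1} for $(S_Z,f_Z)$. Thus $|\mu| = |\Psi|$ on $\D_f$, and $\mu/\Psi$ is a constant of absolute value $1$.

Let $Z \in \D_f$ be purely imaginary. Let $\iota$ be the isometry of $\Lambda$ equal to $1$ on $U$ and to $-1$ on $U^{\perp}$. It commutes with $f^*$, sends $\overline{\omega(Z)}$ to $\omega(Z)$ and is $-1$ on $M$. So the conjugate surface of $S_Z$, with its marking changed by $\iota$, is isomorphic to $S_Z$, compatibly with $f_Z$, $C$ and $C'$. Hence $\mu(Z)$ is real. The product $\Psi(Z)$ is also real at such points where it converges. Therefore the constant is $\pm1$.
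\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The curves $C'$ and $C''$ meet $C$ at distinct points, because the periodic curves form an ADE configuration. So $f_Z|_C$ is the multiplication by $\pm\Psi(Z)$ in a suitable coordinate. For $-2 < m < 0$ we have $b(\gamma,-1-m/2) = a(\gamma,m)$, and these are all the coefficients of $\varphi$ with negative index.

If (3) holds, then $\varphi$ is a holomorphic modular form of negative weight. Hence $\varphi = 0$ and $\Psi = 1$, which gives (2). Clearly (2) implies (1).

Assume that (3) fails. Choose $b(\gamma,k) \not= 0$ with $k < 0$ minimal. Take $\lambda_0 \in K^{\vee}$ in the class $\gamma$, and $j \in \Z$ such that $\lambda := \lambda_0+u'+ju$ has $\lambda^2 = 2k$. Then $\lambda$ is primitive in $T^{\vee}$, and $\Psi$ has order $b(\gamma,k) \not= 0$ along $\lambda^{\perp}$. So $\mu$ is not constant, and it is a root of unity only on a countable union of hypersurfaces. Thus (1) fails, and $f_Z|_C$ has infinite order for very general $Z$.

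The function $\mu$ is invariant under the group of isometries of $T$ which preserve $\D$ and act trivially on $T^{\vee}/T$. As $\dim\D \ge 3$, it is a rational function on the Baily--Borel compactification of the quotient, in which the image of $\D_f$ is Zariski open. Being non-constant, $\mu$ omits only finitely many values on $\D_f$. This gives the last assertion.
\end{proof}

\begin{example}\label{ex61}
Let $L = \Z[\sqrt3]$ with $v^2 = -4\,{\rm Norm}(v)$, and let $S$ be a K3 surface with $M = L \oplus A_3$. No root of $M$ changes sign on the positive cone of $L$, because $v^2 \in 4\Z$ for $v \in L$. So we may assume that this cone consists of nef classes and that $A_3$ is spanned by a chain $C'',C,C'$. We have $L^{\vee} = (4\sqrt3)^{-1}L$, and the unit $(2+\sqrt3)^4 = 97+56\sqrt3$ acts trivially on $L^{\vee}/L$. Extended by the identity on $L^{\perp}$, it defines an automorphism $f$ of positive entropy.

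The vectors of $L^{\vee}$ with $v^2 = -1/6$ are $\pm(2+\sqrt3)^j(1+\sqrt3)/(4\sqrt3)$. They form eight orbits of $f^*$, with numerators
$$\pm(1+\sqrt3)\,,\quad \pm(5+3\sqrt3)\,,\quad \pm(19+11\sqrt3)\,,\quad \pm(71+41\sqrt3)\,,$$
and these are distinct modulo $4\sqrt3$. The sum of $c$ over the four vectors of square $-3/4$ in a generating class of $A_3^{\vee}/A_3$ is $\pm1$. Hence $a(\gamma,-11/12) = \pm1$ for a suitable $\gamma$. By Theorem \ref{thm3}, $f_Z|_C$ has infinite order on the very general member of this $15$-dimensional family. For every large $k$, it has order exactly $k$ on a $14$-dimensional subfamily, where $f_Z^k$ is an element of ${\rm Ine}\,(C)$ of positive entropy.
\end{example}

\end{document}
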